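\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}{Example}

\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[The Cheeger constant of polygonal complexes]{The Cheeger constant of negatively curved polygonal complexes: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller, Peyerimhoff and Pogorzelski proved that a polygonal complex with planar substructures and negative sectional corner curvature has positive Cheeger constant, provided that its degrees are bounded and every geodesic ray lies in an apartment. We give a short proof by double counting, which uses neither Gromov hyperbolicity nor a boundary at infinity. The facts about tessellations that it needs are proved directly from the Jordan curve theorem. The proof removes the assumption on rays and gives an explicit bound depending only on the maximal thickness.
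\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Negative combinatorial curvature forces a tessellation of the plane to satisfy a strong isoperimetric inequality. Results of this kind were obtained by \.Zuk, Woess and Higuchi \cite{Zu,Woe,Hi}, and the effect of curvature on geodesics was studied by Baues and Peyerimhoff \cite{BP1,BP2}. A survey is given in \cite{Kel}.

Keller, Peyerimhoff and Pogorzelski \cite{KPP} extended the theory to \emph{polygonal complexes with planar substructures}. In such a complex any two faces lie in a convex planar tessellation, called an apartment, as they do in a two-dimensional Euclidean or hyperbolic building. Their results on cut-locus, bigons and hyperbolicity lead up to \cite[Theorem~3.8]{KPP}, from which they deduce a spectral gap and the solvability of the Dirichlet problem at infinity. This theorem says that the Cheeger constant $\alpha$ is positive if the sectional corner curvature is negative, the vertex and face degrees are bounded, and every geodesic ray lies in an apartment. We regard it as the main theorem of \cite{KPP}, and it is the subject of this note.

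The original proof has several layers. It starts from the analysis of distance balls in \cite{BP2}. It then obtains Gromov hyperbolicity from Pomroy's extension of a theorem of Papasoglu \cite{Pa}, uses that the boundary of each apartment is a circle, and concludes with an isoperimetric theorem of Cao \cite{C}. The later criteria of \cite{Ko,MR1,MR2} also go through hyperbolicity and the boundary. The direct estimates in \cite[Theorem~3.11]{KPP} are positive only if all faces have at least seven sides or all edges lie in at least four faces.

Our argument is a count. Fix a center and follow geodesics away from it. Each face has at least five descendants at distance three or four, and at most four ancestors at these distances. Hence a fifth of the faces of any finite set have a nearby descendant outside the set.

Section~\ref{s:basics} contains the definitions. In Section~\ref{s:geometry} we prove the two counts and deduce $\alpha\ge 1/(211M_E)$, where $M_E$ is the maximal thickness (see Theorem~\ref{t:main}). No result on curvature or hyperbolicity is quoted, and even Euler's formula is not needed. In Section~\ref{s:examples} we show that the order $1/M_E$ is optimal.

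Several ingredients have predecessors. Absence of cut-locus and emptiness of bigons with common end points are due to \cite{BP2}; see also \cite{Zu}, and \cite{Str} for bigons in small cancellation theory. Bounds on the number of non-forward neighbors appear in \cite{BP1,BP2,BGK}. We reprove what we need by looking at a smallest non-empty bigon. The bound on ancestors, its derivation from three geodesics, and its transfer by convexity are from \cite[Corollary~3.4]{KPP}. The count is a variant of Gromov's doubling condition for non-amenability (see \cite{CGH}), and the final summation is an argument of Dodziuk and Karp \cite{DKa}.

\section{Basic definitions}\label{s:basics}

In this section we recall the setting of \cite{KPP} and put the curvature assumption into the form in which it will be used.

\subsection{Polygonal complexes with planar substructures}

A \emph{polygonal complex} $X=(V,E,F)$ is a two-dimensional CW-complex whose attaching maps are embeddings and in which every non-empty intersection of two closed cells is a closed cell. Its cells are the vertices, edges and faces. We write $|\partial f|$ for the number of edges of a face $f$ and $|e|$ for the number of faces at an edge $e$. The complex is \emph{locally finite} if all vertex degrees and all $|e|$ are finite.

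Distinct faces are \emph{neighbors}, $f\sim g$, if they share an edge, and $|f|$ is the number of neighbors of $f$. Paths, geodesics and the distance $d$ refer to the graph $G_X=(F,\sim)$. We put
\[
M_E=\sup_{e\in E}(|e|-1),\qquad M_F=\sup_{f\in F}|f|,
\]
so that $M_E\le M_F$ and $|f|\le M_E|\partial f|$.

A \emph{planar tessellation} is a locally finite polygonal complex homeomorphic to $\mathbb R^2$. Each of its edges lies in two faces, each face is bounded by a simple closed path, and two distinct closed faces meet in a vertex, in an edge, or not at all.

\begin{dfn}[\cite{KPP}]
A polygonal complex has \emph{planar substructures} if it is equipped with a family of subcomplexes, the \emph{apartments}, such that:
\begin{itemize}
\item[(PCPS1)] Every pair of faces lies in some apartment.
\item[(PCPS2)] An apartment contains all geodesics between any two of its faces.
\item[(PCPS3)] Each apartment is a planar tessellation.
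\end{itemize}
\end{dfn}

By (PCPS2), the distance measured within an apartment agrees with $d$.

Given a \emph{center} $o\in F$, the \emph{height} of a face is $h(f)=d(o,f)$. A neighbor $g$ of $f$ is \emph{forward}, \emph{horizontal} or \emph{backward} if $h(g)-h(f)$ is $1$, $0$ or $-1$, respectively. The numbers of forward and backward neighbors are $|f|_+$ and $|f|_-$. A path is \emph{ascending} if every step is forward; such a path is a geodesic. Let $N_k(f)$ be the set of end faces of ascending paths of length $k$ starting at $f$. If $g\in N_k(f)$, we call $f$ a \emph{$k$-th ancestor} of $g$.

For finite $K\subseteq F$ let
\[
\partial K=\{(f,g)\in K\times(F\setminus K)\mid f\sim g\},\qquad
\vol(K)=\sum_{f\in K}|f|.
\]
The \emph{Cheeger constant} $\alpha$ is the infimum of $|\partial K|/\vol(K)$ over all finite non-empty $K$.

\subsection{Sectional curvature}

The complex has \emph{negative sectional corner curvature} if
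\[
\kappa_c^{(\Sigma)}(v,f)=\frac1{|v|_\Sigma}-\frac12+\frac1{|\partial f|}<0
\]
for every apartment $\Sigma$, every face $f$ of $\Sigma$ and every vertex $v$ of $f$. Here $|v|_\Sigma$ is the degree of $v$ in $\Sigma$.

Let $\Sigma$ be such an apartment, and draw $G=G_\Sigma$ in the plane as the dual graph of $\Sigma$. We call the vertices of $G$ \emph{nodes}. The graph is simple and connected, and a node $x$ has degree $p(x)=|\partial x|\ge3$. Each complementary region of $G$ corresponds to a vertex $v$ of $\Sigma$ and is bounded by the cycle of the $|v|_\Sigma$ faces around $v$.

Cycles are always simple. A cycle has finitely many nodes and regions strictly inside it, and we call it \emph{empty} if there is no such node. Curvature enters the proof only through the following lemma.

\begin{lemma}\label{l:curv}
Let $x$ lie on an empty cycle of length $\ell$. Then $p(x)\ge4$ if $\ell\le6$, $p(x)\ge5$ if $\ell\le4$, and $p(x)\ge7$ if $\ell=3$.
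\end{lemma}

\begin{proof}
Take a region at $x$ inside the cycle. All its nodes lie on the cycle, so there are at most $\ell$ of them. Hence $1/p(x)+1/\ell<1/2$.
\end{proof}

We use two standard consequences of the Jordan curve theorem.
\begin{itemize}
\item[(J1)] Of three internally disjoint paths with the same two ends, one lies inside the cycle formed by the others. It divides the inside of this cycle into the insides of the two other cycles.
\item[(J2)] Suppose that two cycles share a path $(x,w,u)$ and that their insides lie to the left and to the right of $xw$, respectively. Then their closed discs cover a neighborhood of $w$. In particular, every edge at $w$ other than $wx$ and $wu$ lies inside one of the cycles.
\end{itemize}

\section{Geometry}\label{s:geometry}

This section is devoted to the proof of the following theorem.

\begin{thm}\label{t:main}
Let $X$ be a locally finite polygonal complex with planar substructures and negative sectional corner curvature. Then every finite $K\subseteq F$ satisfies
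\[
|K|\le35\,|\partial K|\qquad\text{and}\qquad
\sum_{f\in K}|\partial f|\le211\,|\partial K|.
\]
In particular, $\alpha\ge 1/(211M_E)>0$ if $M_E<\infty$.
\end{thm}

Since $M_E\le M_F$, this contains \cite[Theorem~3.8]{KPP}. For that statement the first inequality is already enough.

In the first three subsections we work in the graph $G$ of one apartment, and ``edge'' means edge of $G$. A \emph{bigon} is a cycle consisting of two geodesics of equal length from a common node, its \emph{sides}, which either end at the same node or are joined at their ends by one edge. This notion does not depend on a center.

\subsection{Forward neighbors}

We first show that nodes have forward neighbors wherever bigons are empty.

Fix a center $o$, and choose for each node $x\ne o$ a backward neighbor $x'$, its \emph{parent}. The edges $xx'$ form a spanning tree. A horizontal or backward edge $e=xy$ at $x$ with $y\ne x'$ is called an \emph{extra edge at $x$}. Together with the tree path from $x$ to $y$ it forms a bigon $Z_e$. If $Z_e$ has length at least $2j$, then it contains the first $j$ iterated parents of $x$. In particular, it always contains $xx'$.

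\begin{lemma}\label{l:chord}
Let $e$ be an extra edge at $x$ such that $Z_e$ is empty. Let $w\in Z_e$ be the $j$-th iterated parent of $x$, $j\ge0$, and let $c$ be an edge at $w$ inside $Z_e$. Then $x$ and $w$ lie on an empty cycle of length at most $2j+3$, and at most $2j+1$ if $c$ is forward at $w$. If $j=0$, then $c$ is backward and $e$ is horizontal.
\end{lemma}

\begin{proof}
Write $e=xy$ and $c=wt$. The node $t$ is on $Z_e$, since $Z_e$ is empty. A geodesic has no chords, so $t$ is $y$ or an iterated parent of $y$. The cycle $(x,\dots,w,t,\dots,y,x)$ cut off by $c$ is empty and has length
\[
j+2+h(y)-h(t)=2j+2+\big(h(w)-h(t)\big)-\big(h(x)-h(y)\big).
\]
This gives both bounds. The last claim holds because the length is at least~$3$.
\end{proof}

\begin{lemma}\label{l:forward}
Let $D$ be the plane or the closed disc bounded by a cycle. Assume that $Z_e$ is empty and contained in $D$ for every extra edge $e$ at an interior node of $D$. Then the following holds for every interior node $x$.
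\begin{itemize}
\item[(a)] $x$ has at most two horizontal and at most three backward neighbors.
\item[(b)] If $p(x)\le6$, then $|x|_+\ge p(x)-2$.
\end{itemize}
In particular, $|x|_+\ge1$, and $|x|_+=1$ implies $p(x)=3$.
\end{lemma}

\begin{proof}
All edges at $o$ are forward, so let $x\neq o$.

(a) Call an extra edge $e$ at $x$ left or right according to whether the inside of $Z_e$ lies to the left or to the right of $xx'$. For two left edges, the insides form nested sectors at $x$, so one edge lies inside the bigon of the other. By Lemma~\ref{l:chord} with $j=0$, one of the two edges is backward, the other is horizontal, and $x$ lies on an empty triangle. The same holds for two right edges. Thus at most two extra edges are horizontal and at most two are backward.

(b) Let $x$ be a counterexample of least height. It has two extra edges $e_1,e_2$, and it lies on no empty triangle by Lemma~\ref{l:curv}. So one of these edges is left and the other is right, and both $Z_{e_1}$ and $Z_{e_2}$ contain the path $(x,x',x'')$. By (J2), the node $x'$ is interior to $D$, and each remaining edge at $x'$ lies inside one of the two bigons.

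Apply Lemma~\ref{l:chord} with $j=1$ to these remaining edges. There is at least one, so $x'$ lies on an empty cycle of length at most $5$, and $p(x')\ge4$. None is forward, since $x$ lies on no empty triangle. Hence $|x'|_+=1$, and (a) gives $p(x')\le6$. So $x'$ is a lower counterexample, a contradiction.

The last assertion follows from (b) if $p(x)\le6$ and from (a) otherwise.
\end{proof}

\subsection{Emptiness of bigons}

Next we apply Lemma~\ref{l:forward} inside a smallest non-empty bigon.

\begin{prop}\label{p:bigon}
Every bigon in $G$ is empty.
\end{prop}

\begin{proof}
Suppose not. Let $Z$ be a non-empty bigon enclosing the fewest regions, $D$ its closed disc, and $L,R$ its sides. Every other bigon in $D$ encloses fewer regions and is therefore empty.

Take the initial node of $L$ and $R$ as the center $o$, and choose the parents of the nodes of $Z$ on $Z$. Then tree paths between nodes of $D$ stay in $D$. For an extra edge $e$ at an interior node, $Z_e$ is thus a bigon in $D$ different from $Z$. So Lemma~\ref{l:forward} applies.

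Every interior node now has a forward and a backward neighbor. It therefore lies on a \emph{crossing}, by which we mean an ascending path
\[
P=(s,y_1,\dots,y_k,t),\qquad k\ge1,
\]
with $s,t\in Z$ and all $y_i$ interior. A crossing divides $D$ into two discs bounded by bigons. Indeed, if $s,t$ lie on a common side, say $L$, the two pairs of sides are
\[
\big(P,\ L[s,t]\big)\quad\text{and}\quad\big(L[o,s]\,P\,L[t,\mathrm{end}],\ R\big).
\]
Otherwise we may assume $s\in L$ and $t\in R$, and they are
\[
\big(L[o,s]\,P,\ R[o,t]\big)\quad\text{and}\quad\big(L[s,\mathrm{end}],\ P\,R[t,\mathrm{end}]\big).
\]
Both bigons are empty. Hence \emph{every crossing contains all interior nodes}. Fix a crossing $P$ and let $m=h(y_1)$.

Suppose $k=1$. All neighbors of $y_1$ lie on $Z$, which has at most two nodes of each height. So $p(y_1)\le6$ and $|y_1|_+\le2$, and Lemma~\ref{l:forward}(b) gives $p(y_1)\le4$. As $p(y_1)\ge3$, two neighbors of $y_1$ lie on the same side. The segment between them forms with $y_1$ an empty cycle of length at most $4$. This contradicts Lemma~\ref{l:curv}.

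Suppose $k\ge2$. A forward neighbor of $y_1$ on $Z$ would give a crossing that misses $y_2$. So $|y_1|_+=1$, and therefore $p(y_1)=3$. Two edges lead from $y_1$ to $Z$, and at least one leads from $y_2$ to $Z$. These three edges end at heights between $m-1$ and $m+2$, and two of them end on the same side. Join their ends along that side, and add the edge $y_1y_2$ if one of them starts at $y_2$. This gives a cycle $C\subseteq D$ through $y_1$ of length at most $6$.

The cycle $C$ is empty. For if $y_i\notin C$, then $t$ is higher than every node of $C$, so the path $(y_i,\dots,y_k,t)$ reaches $Z$ without meeting $C$. Since $p(y_1)=3$, we again contradict Lemma~\ref{l:curv}.
\end{proof}

Consequently, Lemma~\ref{l:forward} holds at every node, for every center and every choice of parents.

\begin{cor}\label{c:anc}
For each $k\ge1$, a node $x$ has at most two $k$-th ancestors. Moreover, $|x|_+\ge p(x)-4$.
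\end{cor}

\begin{proof}
Suppose that $y_1,y_2,y_3$ are distinct $k$-th ancestors. Join them to $o$ by descending paths and to $x$ by ascending paths, in such a way that paths which meet stay together. In each of the two resulting trees, the smallest subtree containing the $y_i$ has exactly these three leaves. The two subtrees together form three internally disjoint paths between their branch nodes, one through each $y_i$. Any two of these paths form a bigon. By (J1), one of these bigons encloses some $y_i$, contradicting Proposition~\ref{p:bigon}.

In particular $|x|_-\le2$, and the second claim follows from Lemma~\ref{l:forward}(a).
\end{proof}

\subsection{Branching of geodesics}

We now count descendants. Call a node \emph{narrow} if it has exactly one forward neighbor. Lemma~\ref{l:forward} and Corollary~\ref{c:anc} show that narrow nodes have degree $3$ and that $p(x)\ge5$ implies $|x|_+\ge3$. With Lemma~\ref{l:curv} and Proposition~\ref{p:bigon} we obtain:
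\begin{itemize}
\item[(N1)] A bigon, or any empty cycle, through a narrow node has length at least $7$.
\item[(N2)] Every node on a bigon of length $4$ has at least three forward neighbors.
\end{itemize}

\begin{lemma}\label{l:narrow}
The forward neighbor of a narrow node is not narrow.
\end{lemma}

\begin{proof}
Suppose that $x$ and its forward neighbor $z$ are narrow, with $h(x)$ minimal. Note that $x\ne o$, and choose parents so that $z'=x$. There is exactly one extra edge $e$ at $z$ and one extra edge $c$ at $x$. By (N1), both $Z_e$ and $Z_c$ contain the path $(x,x',x'')$.

The three edges at $x$ are $xx'$, $xz$ and $c$. By Lemma~\ref{l:chord} with $j=1$ and (N1), the edge $c$ is not inside $Z_e$. By the same lemma with $j=0$, the edge $xz$ is not inside $Z_c$. So one of the two insides lies to the left of $xx'$ and the other to the right.

By (J2), a forward edge at $x'$ other than $x'x$ would lie inside $Z_e$ or $Z_c$. Lemma~\ref{l:chord}, with $j=2$ or $j=1$, would then give an empty cycle of length at most $5$ through $z$ or $x$, contrary to (N1). Hence $x'$ is narrow, which contradicts the choice of $x$.
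\end{proof}

\begin{prop}\label{p:desc}
Every node $x$ satisfies $|N_3(x)|+|N_4(x)|\ge5$.
\end{prop}

\begin{proof}
No set $N_k(x)$ is empty. If $N_2(x)$ consisted of one node, all forward neighbors of $x$ would be narrow. By Lemma~\ref{l:narrow} there would be at least two of them, and they would lie on a bigon of length $4$, contrary to (N1). So $|N_2(x)|\ge2$ for all $x$, and hence $|N_k(x)|\ge2$ for all $k\ge2$.

We claim that $|N_3(x)|\ge3$ if $x$ has two distinct forward neighbors $y_1,y_2$. Otherwise
\[
N_3(x)=N_2(y_1)=N_2(y_2)=\{s,t\}.
\]
Every node of $N_2(x)$ then has at most two forward neighbors. By (N2), $y_1$ and $y_2$ have no common forward neighbor. Thus every ascending path of length $3$ from $x$ through $y_1$ is a side of a bigon of length $6$, whose other side passes through $y_2$. By (N1), no node on such a path is narrow. So $y_1$ has at least two forward neighbors, and each is adjacent to both $s$ and $t$. Some forward neighbor of $y_2$ is a third backward neighbor of $s$. This contradicts Corollary~\ref{c:anc} and proves the claim.

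If $x$ is narrow, the claim applies to its forward neighbor by Lemma~\ref{l:narrow}, so $|N_4(x)|\ge3$. In either case the sum is at least $5$.
\end{proof}

\subsection{The Cheeger isoperimetric constant}

We return to the complex $X$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix a center $o\in F$. Given $f\in F$, choose an apartment containing $o$ and $f$. By convexity, heights in this apartment agree with heights in $X$. The apartment also contains all ancestors of $f$, since they lie on geodesics from $o$ to $f$. So Proposition~\ref{p:desc} and Corollary~\ref{c:anc} hold in $X$. That is, $f$ has at most two $k$-th ancestors for each $k\geq1$, we have $|f|_+\ge|\partial f|-4$, and the set
\[
T(f)=N_3(f)\cup N_4(f)
\]
has at least five elements. Each face belongs to at most four of the sets $T(f)$.

Let $K\subseteq F$ be finite and $K_0=\{f\in K\mid T(f)\subseteq K\}$. Counting the pairs $(f,g)$ with $f\in K_0$ and $g\in T(f)$ gives $5|K_0|\le4|K|$.

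From each $f\in K\setminus K_0$, some ascending path of length at most $4$ leaves $K$. Thus there is a pair $(g_1,g_2)\in\partial K$ such that $f$ is a $j$-th ancestor of $g_1$ with $0\le j\le3$. A given pair serves at most $1+2+2+2=7$ faces $f$. Therefore
\[
\tfrac15|K|\le|K\setminus K_0|\le7\,|\partial K|,
\]
which is the first inequality.

In the sum of $|f|_+-|f|_-$ over $K$, the contributions of neighboring pairs within $K$ cancel. Hence
\[
\sum_{f\in K}\big(|\partial f|-6\big)\le\sum_{f\in K}\big(|f|_+-|f|_-\big)\le|\partial K|.
\]
Adding $6|K|\le210\,|\partial K|$ gives the second inequality. The bound on $\alpha$ follows from $|f|\le M_E|\partial f|$.
\end{proof}

\section{Examples}\label{s:examples}

We close with two classes of complexes taken from \cite[Section~5]{KPP}. The second shows that the dependence on $M_E$ in Theorem~\ref{t:main} has the right order.

\begin{example}[Hyperbolic buildings]
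Consider a locally finite two-dimensional building whose faces are regular hyperbolic $p$-gons with angles $\pi/m$. Its sectional corner curvature is $1/(2m)-1/2+1/p<0$. Theorem~\ref{t:main} applies with any system of apartments, so there is no need to pass to a maximal one. If each edge lies in at most $q$ faces, then $\alpha\ge1/(211(q-1))$.
\end{example}

\begin{example}[Books]
Cut the tessellation of the hyperbolic plane by regular right-angled pentagons along a line made of edges. Glue $n\ge2$ copies of one half, the pages, along this line, and take the unions of two pages as apartments.

These apartments are convex. If a path between two faces of an apartment leaves it, map all pages outside the apartment onto the page from which the path first leaves. This collapses a step, so the path was not a geodesic.

The sectional corner curvature is $-1/20$, and $M_E=n-1$. The set $K$ of the $n$ faces at one edge of the line has $|\partial K|=4n$ and $\vol(K)=n(n+3)$. Therefore
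\[
\frac1{211M_E}\le\alpha\le\frac4{M_E+4}.
\]
\end{example}

\end{document}
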